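\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,latexsym}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1.}}
\newcommand{\C}{\mathcal{C}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{An elementary proof of the rainbow perfect matching theorem for 3-partite 3-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F_1,\ldots,F_n$ be 3-partite 3-graphs on three common classes of size $n$. For large $n$, Lu and Wang determined the exact minimum vertex degree that forces $\{F_1,\ldots,F_n\}$ to have a rainbow perfect matching. We give a short, self-contained proof of their theorem. It uses only counting, a union bound, and exchanges of a bounded number of edges in a matching. Fractional matchings and the nibble are not needed.
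\end{abstract}

\section{Introduction}

Write $[k]:=\{1,\ldots,k\}$. A \emph{$k$-partite $k$-graph} has $k$ disjoint classes of vertices, and each of its edges consists of one vertex from every class. The \emph{degree} of a vertex is the number of edges through it, and $\delta_1(F)$ is the smallest degree in $F$. A \emph{matching} is a collection of disjoint edges; it is \emph{perfect} when it covers every vertex. A \emph{rainbow matching} of a family $\{F_1,\ldots,F_t\}$ is a matching $\{e_1,\ldots,e_t\}$ with $e_i\in E(F_i)$ for each $i$.

Degree conditions for perfect matchings in hypergraphs have a long history. R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS} found the exact codegree threshold. For vertex degrees in 3-graphs, H\`an, Person and Schacht \cite{HPS} obtained the asymptotic answer, and K\"uhn, Osthus and Treglown \cite{KOT} and Khan \cite{Khan} the exact one. A rainbow version is due to Lu, Yu and Yuan \cite{LYY}.

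To state the 3-partite results, write $n=3r+s$ with integers $r\ge 0$ and $1\le s\le 3$, and put
\[
\delta(n,r,s)=\begin{cases}
n^2-(n-r)^2 & \text{if } s=1,\\
n^2-(n-r+1)(n-r-1) & \text{if } s=2,\\
n^2-(n-r)(n-r-1) & \text{if } s=3.
\end{cases}
\]

\begin{theorem}[Lo and Markstr\"om \cite{LM}]\label{thm:LM}
For all large $n$, every $3$-partite $3$-graph $F$ with classes of size $n$ and $\delta_1(F)>\delta(n,r,s)$ has a perfect matching.
\end{theorem}

The corresponding thresholds for $k$-partite $k$-graphs were recently found by Lu, Wang and Yuan \cite{LWY} for $k=4$ and by Han, Lu, Wang and Yuan \cite{HLWY} for $k\ge5$. Both proofs pass through fractional matchings. Our subject is the rainbow extension of Theorem~\ref{thm:LM}.

\begin{theorem}[Lu and Wang \cite{LW}]\label{main}
There is an $n_0$ with the following property. Let $n=3r+s\ge n_0$ with $1\le s\le3$, and let $F_1,\ldots,F_n$ be $3$-partite $3$-graphs on common classes $V_1,V_2,V_3$ of size $n$. If $\delta_1(F_c)>\delta(n,r,s)$ for every $c\in[n]$, then $\{F_1,\ldots,F_n\}$ has a rainbow perfect matching.
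\end{theorem}

The bound is sharp. Take a set of $n-1$ vertices whose intersections with the classes have sizes $(r,r,r)$, $(r-1,r+1,r+1)$ or $(r,r+1,r+1)$, for $s=1,2,3$ respectively, and let each $F_c$ consist of all triples meeting this set.

We give a new proof of Theorem~\ref{main}, and hence of Theorem~\ref{thm:LM}, that relies on no outside result. As in \cite{LM,LW}, there is an extremal case, an absorbing lemma and a non-extremal case. The proof becomes shorter in two places.

\begin{itemize}
\item In the non-extremal case, \cite{LW} combines linear programming duality, the Tutte--Berge formula, a theorem of Aharoni, Holzman and Jiang \cite{AHJ}, random sparsification and Pippenger's theorem \cite{PS}. We replace all of these by one exchange argument. It shows that almost every edge of a maximum matching has two vertices that can be freed, and these vertices form the sparse set of the extremal example.
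\item In the extremal case, \cite{LW} first proves, by induction and case analysis, an exact theorem on rainbow matchings of size at most $n/120$. We avoid that theorem by moving the vertices of large degree out of the sparse set, after which a maximal matching in this set is almost always large enough.
\end{itemize}

Several ingredients are borrowed. The absorbing method is due to R\"odl, Ruci\'nski and Szemer\'edi (see \cite{RRS}), and Lemma~\ref{absorb} is a weak form of the absorbing lemmas in \cite{HPS,LM}. Examining the links of uncovered vertices on pairs of matching edges goes back to \cite{HPS,KOT,LM}; see also \cite{LuMa}. Padding a matching with arbitrary tuples appears in \cite{BH}. The loose and heavy vertices of Section~5 imitate the Gallai--Edmonds decomposition of a graph. Lemma~\ref{dense} is a weak form of a theorem of Daykin and H\"aggkvist \cite{DH}, with the standard exchange proof, versions of which appear in \cite{KOT,LW,LO}.

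\medskip
We now fix notation. Let $V_0:=[n]$ be the set of \emph{colours}, and let $V:=V_1\cup V_2\cup V_3$. From now on a \emph{vertex} is a member of $V$, and an \emph{element} is a colour or a vertex. A \emph{quadruple} $X$ is a set consisting of one element $X_i$ from each $V_i$, $0\le i\le 3$. Following \cite{LW}, let $H$ be the 4-partite 4-graph with edges $\{c\}\cup e$, where $c\in V_0$ and $e\in E(F_c)$. The remaining quadruples are \emph{non-edges}. For a matching $M$, let $V(M)$ be the set of elements it covers. The definitions give the following.

\begin{observation}\label{obs}
The rainbow perfect matchings of $\{F_1,\ldots,F_n\}$ correspond to the perfect matchings of $H$.
\end{observation}

Throughout, we fix an infinite set of values of $n$ and, for each of them, a family satisfying the degree condition of Theorem~\ref{main}. All objects depend on $n$, and all assertions are meant for large $n$ in this set. The $o(\cdot)$ terms are uniform over colours and vertices. The degree condition says that
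\begin{equation}\label{deg}
\text{any colour and any vertex lie together in fewer than $D$ non-edges,}
\end{equation}
where $D:=n^2-\delta(n,r,s)=(4/9+o(1))n^2$. In particular, each element lies in at least $(5/9-o(1))n^3$ edges of $H$.

For a partition $V=U\cup W$, put $U_i:=U\cap V_i$ and $W_i:=W\cap V_i$. Let $H[U]$ consist of the edges of $H$ whose three vertices lie in $U$. The partition is \emph{extremal} if
\[
|U_i|=(2/3+o(1))n \ \text{ for } i\in[3] \qquad\text{and}\qquad e(H[U])=o(n^4).
\]

Section~2 finds a small matching in $H[U]$; it is the only place where the exact value of $\delta(n,r,s)$ is used. Section~3 treats the extremal case, Section~4 the absorbing lemma, and Section~5 the non-extremal case. Section~6 puts these together.

\section{Small rainbow matchings}

We begin with a lemma that will settle one boundary case.

\begin{lemma}\label{two}
Let $F,F'$ be $3$-partite $3$-graphs on common classes $U_1,U_2,U_3$, each of size at least $6$. If $\delta_1(F)\ge2$ and $\delta_1(F')\ge2$, then $\{F,F'\}$ has a rainbow matching.
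\end{lemma}

\pf Suppose that every edge of $F$ meets every edge of $F'$. Fix $e\in E(F')$, and choose edges of $F$ through five different vertices of $U_3\setminus e$. Each of them meets $e$ in $U_1\cup U_2$, so three of them share a vertex $a$, say $a\in U_1$. Some edge of $F'$ avoids $a$. Its vertex in $U_3$ lies in at most one of these three edges, so its vertex $b\in U_2$ lies in at least two. Thus two edges of $F$ contain $\{a,b\}$, and every edge of $F'$, meeting both, contains $a$ or $b$.

Interchanging the roles of $U_2$ and $U_3$ gives $a'\in U_1$ and $b'\in U_3$ such that every edge of $F'$ contains $a'$ or $b'$. Now a vertex $x\in U_1\setminus\{a,a'\}$ lies in no edge of $F'$ other than $\{x,b,b'\}$, a contradiction. \qed

\medskip
The next lemma makes up for any shortage of vertices in $W$.

\begin{lemma}\label{small}
Let $V=U\cup W$ be an extremal partition such that each vertex of $U$ lies in at most $(1/20+o(1))n^3$ edges of $H[U]$. Then $H[U]$ has a matching of size $\max\{n-|W|,0\}$.
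\end{lemma}

\pf Let $d:=n-|W|=o(n)$; we may assume that $d\ge1$. Write $u_i:=|U_i|$, where without loss of generality $u_1\le u_2\le u_3$. Then $u_1+u_2+u_3=2n+d$. Put $q:=n-r$, so that $3q=2n+s$. Let $p:=q+1$ if $s=2$, and $p:=q$ otherwise. For each of the three values of $s$ we have
\[
D=p(2n+1-p)/2 .
\]

\medskip
\noindent\textbf{Case 1.} $u_3\ge p$.

Since $u_2\ge(u_1+u_2)/2$ and $x(2n+d-x)$ is increasing for $x\le n$,
\[
u_2u_3\ \ge\ u_3(2n+d-u_3)/2\ \ge\ p(2n+d-p)/2\ =\ D+p(d-1)/2 .
\]
By (\ref{deg}), any colour and any vertex of $U_1$ lie together in more than $p(d-1)/2$ edges of $H[U]$. Suppose that a maximal matching $M$ of $H[U]$ has at most $d-1$ edges. The number of edges of $H[U]$ whose colour is not covered by $M$ is strictly greater than
\[
(n-d+1)\,u_1\,p(d-1)/2=(2/9+o(1))(d-1)n^3 .
\]
By maximality, each of them contains one of the at most $3(d-1)$ vertices covered by $M$. So their number is at most $(3/20+o(1))(d-1)n^3$. As $3/20<2/9$, this is a contradiction.

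\medskip
\noindent\textbf{Case 2.} $u_3<p$.

We have $3u_3>2n\ge3(q-1)$, so $u_3\ge q$. Hence $s=2$, $u_3=q$ and $u_1+u_2=2q-2+d$. It follows that $u_2=q$ and $d\le 2$. As $D=q^2-1$, every vertex of $U_1$ has degree at least $2$ in each induced subgraph $F_c[U]$. This suffices if $d=1$. If $d=2$, then also $u_1=q$, so every $F_c[U]$ has minimum degree at least $2$. Now apply Lemma~\ref{two} to $F_1[U]$ and $F_2[U]$. \qed

\section{Extremal case}

We first deal with 4-graphs that are almost complete at every element.

\begin{lemma}\label{dense}
Let $B$ be a $4$-partite $4$-graph with classes of size $b\ge4$. If each element lies in fewer than $(b-1)(b-2)(b-3)/4$ non-edges, then $B$ has a perfect matching.
\end{lemma}

\pf Partition the elements into $b$ quadruples, as many as possible of them edges, and suppose that one of them, $X^0$, is a non-edge. For distinct further parts $X^1,X^2,X^3$, consider the quadruples
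\[
\{X^{j}_0,\ X^{j+1}_1,\ X^{j+2}_2,\ X^{j+3}_3\},\qquad j\in\mathbb{Z}_4 .
\]
They partition $X^0\cup X^1\cup X^2\cup X^3$, so one of them is a non-edge. This non-edge has exactly one element in $X^0$, and it determines the ordered triple $(X^1,X^2,X^3)$. So at least $(b-1)(b-2)(b-3)$ non-edges meet $X^0$, a contradiction. \qed

\begin{theorem}\label{extremal}
If there is an extremal partition, then $H$ has a perfect matching.
\end{theorem}

\pf Given an extremal partition $V=U\cup W$, call a quadruple \emph{mixed} if it meets both $U$ and $W$. For $v\in V$, let $g(v)$ be the number of edges of $H$ through $v$ whose other two vertices lie in $U$.

\claim{1} For every extremal partition, there are $o(n^4)$ mixed non-edges.

\medskip
Fix $i\in[3]$. By (\ref{deg}), at most $n|U_i|D=(8/27+o(1))n^4$ non-edges meet $U_i$. Those with all three vertices in $U$ already number $(8/27-o(1))n^4$. So only $o(n^4)$ mixed non-edges meet $U_i$, and Claim~1 follows.

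\claim{2} There is an extremal partition with $g(v)\le(1/20+o(1))n^3$ for all $v\in U$ and $g(v)\ge(1/20-o(1))n^3$ for all $v\in W$.

\medskip
Start with any extremal partition. Since $e(H[U])=o(n^4)$, only $o(n)$ vertices $v\in U$ have $g(v)\ge n^3/20$. A vertex $v\in W$ with $g(v)<n^3/20$ lies in at least $(4/9-1/20-o(1))n^3$ mixed non-edges, so by Claim~1 there are only $o(n)$ of these too. Move all vertices of both kinds to the opposite side at once. The partition stays extremal, and each $g(v)$ changes by $o(n^3)$. This proves Claim~2.

\medskip
Fix a partition as in Claim~2. Call an element \emph{bad} if it lies in more than $n^3/200$ mixed non-edges. By Claim~1, there are $o(n)$ bad elements.

\claim{3} $H$ has a matching $M$ of size $o(n)$ that covers all bad elements and satisfies $|W\setminus V(M)|\ge n-|M|$.

\medskip
Every element lies in at least $(1/20-o(1))n^3$ edges having at most one vertex in $W$. For a vertex of $W$, this is Claim~2. A colour or a vertex of $U$ lies in at least $(5/9-o(1))n^3$ edges, and in at most $(7/27+o(1))n^3$ quadruples with two or more vertices in $W$.

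The matching given by Lemma~\ref{small} has size $o(n)$ and satisfies the required inequality. Extend it by covering the remaining bad elements one at a time, always with an edge having at most one vertex in $W$. This is possible because only $o(n^3)$ quadruples through an uncovered element meet the current matching. Each step preserves the inequality, which proves Claim~3.

\medskip
Let $w_i:=|W_i\setminus V(M)|$, and put
\[
b_1:=n-|M|-w_2-w_3,\qquad b_2:=w_2,\qquad b_3:=w_3 .
\]
Each $b_i$ is $(1/3+o(1))n$, and $b_1\le w_1$ by Claim~3. Split each of the four sets $V_i\setminus V(M)$ into three parts of sizes $b_1,b_2,b_3$, so that for $i\in[3]$ the $i$th part of $V_i\setminus V(M)$ lies in $W_i$. Let $B_j$ be the subgraph of $H$ induced by the four $j$th parts.

All uncovered vertices of $W_2$ lie in $B_2$, and all those of $W_3$ lie in $B_3$. So each $B_j$ has one class inside $W$ and another inside $U$, and all its quadruples are mixed. None of its elements is bad, and $1/200<\frac14\cdot\frac1{27}$. By Lemma~\ref{dense}, each $B_j$ has a perfect matching. These three matchings and $M$ form a perfect matching of $H$. \qed

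\section{Absorbing lemma}

Let $K:=\lceil n^{1/5}\rceil$. We only need to absorb $K$ quadruples, so a union bound is enough.

\begin{lemma}\label{absorb}
$H$ has a matching $A$ of size $o(n)$ with the following property. For any $k\le K$ disjoint quadruples $Q^1,\ldots,Q^k$ avoiding $V(A)$, some matching of $H$ covers exactly $V(A)\cup Q^1\cup\cdots\cup Q^k$.
\end{lemma}

\pf Let $Q=\{c,x_1,x_2,x_3\}$ be a quadruple, with $x_i\in V_i$. Let $(X^1,X^2,X^3)$ be a triple of quadruples, and let $y_i$ be the vertex of $X^i$ in $V_i$. The triple \emph{absorbs} $Q$ if $X^1,X^2,X^3$ are edges of $H$, and so are
\begin{equation}\label{swap}
\{c,y_1,y_2,y_3\}\qquad\text{and}\qquad (X^i\setminus\{y_i\})\cup\{x_i\}\ \text{ for } i\in[3].
\end{equation}
Choose the triple uniformly at random. Then $\{c,y_1,y_2,y_3\}$ is an edge with probability at least $5/9-o(1)$. Given $y_1,y_2,y_3$, the sets $X^i\setminus\{y_i\}$ are independent and uniform. Each forms an edge with both $x_i$ and $y_i$ with probability at least $2\cdot\frac59-1-o(1)=\frac19-o(1)$. So the triple absorbs $Q$ with probability at least $1/2000$.

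Now choose $K$ batches of $K$ random triples each, all independently. The probability that two of the $3K^2$ chosen quadruples intersect is $O(K^4/n)=o(1)$. The probability that, for some $Q$, some batch has no triple absorbing $Q$ is at most $n^4K(1-1/2000)^K=o(1)$. Fix an outcome in which neither event occurs, and let $A$ consist of those chosen quadruples that are edges. To cover $Q^j$, take a triple from the $j$th batch that absorbs it, and replace its three edges by the four edges in (\ref{swap}). \qed

\section{Almost perfect matchings in the non-extremal case}

In this section we show that only an extremal partition can prevent an almost perfect matching.

\begin{theorem}\label{nonextremal}
Let $A$ be a matching of size $o(n)$ in $H$. If every matching of $H-V(A)$ has at most $n-|A|-K$ edges, then there is an extremal partition.
\end{theorem}

\pf Let $M$ be a maximum matching of $H-V(A)$. Partition the elements outside $V(A)\cup V(M)$ into quadruples, and declare $K$ of these \emph{spare}. The others, together with the edges of $M$, are called \emph{cells}. The number of cells is $m:=n-|A|-K=(1-o(1))n$.

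Define a 3-partite graph $G$ on the $3m$ vertices in cells as follows. For $\{i,j,l\}=[3]$, join $a\in V_i$ and $b\in V_j$ if they lie in different cells and $\{S_0,S_l,a,b\}\in E(H)$ for at least nine spare quadruples $S$. Let $G_{ij}$ be the part of $G$ between $V_i$ and $V_j$. By (\ref{deg}), each spare $S$ forms an edge in this way with at least $(5/9-o(1))m^2$ pairs $ab$ from different cells. Hence $K\,e(G_{ij})+8m^2\ge K(5/9-o(1))m^2$, and so
\begin{equation}\label{density}
e(G_{ij})\ge(5/9-o(1))m^2 .
\end{equation}

\claim{1} For $k\le8$, no union of $k$ cells contains $k+1$ disjoint members of $E(G)\cup E(H)$.

\medskip
Otherwise, extend those members that lie in $E(G)$ to edges of $H$, using a different spare quadruple for each. The resulting $k+1$ disjoint edges meet at most $k$ edges of $M$, contrary to the maximality of $M$. This proves Claim~1.

\medskip
Let $v$ be a vertex in a cell $X$. A cell $Y\ne X$ is a \emph{partner} of $v$ if $(X\cup Y)\setminus\{v\}$ contains two disjoint edges of $G$. Call $v$ \emph{loose} if it has at least nine partners, and \emph{heavy} if it has at least nine loose neighbours in $G$.

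\claim{2} Each cell contains at most one heavy vertex.

\medskip
Suppose that $a$ and $b$ are two heavy vertices of one cell. Choose a loose neighbour $a'$ of $a$ and a loose neighbour $b'$ of $b$, lying in different cells. Then choose partners of $a'$ and $b'$ so that five different cells are involved. Each partner supplies two edges of $G$. Together with $aa'$ and $bb'$, these are six disjoint edges in five cells, contradicting Claim~1. This proves Claim~2.

\medskip
For $i\in[3]$, let $\C_i$ be the set of cells $X$ such that $X_i$ is heavy and the other two vertices of $X$ are loose. These three sets are disjoint by Claim~2. Write $|\C_i|=\mu_im$, where without loss of generality $\mu_1\ge\mu_2\ge\mu_3$.

\claim{3} $\mu_1^2+\mu_2^2+\mu_3^2\ge1/3-o(1)$.

\medskip
The edges of $G$ between two cells $X$ and $Y$ lie on the 6-cycle
\[
X_1\,Y_2\,X_3\,Y_1\,X_2\,Y_3 .
\]
By Claim~1, $G$ misses an edge from each of the two perfect matchings of this cycle, so at most four of the six edges are present. Call $\{X,Y\}$ \emph{rich} if four are present. As $e(G)\ge(5/3-o(1))m^2$ by (\ref{density}), the number of rich pairs is at least
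\[
e(G)-3\binom m2\ \ge\ (1/6-o(1))m^2 .
\]

In a rich pair, the two missing edges are adjacent or opposite on the cycle. Accordingly, the four present edges form one of two configurations:
\begin{itemize}
\item[(a)] a path with four edges, whose second and fourth vertices lie in the same cell;
\item[(b)] two disjoint paths with two edges each, whose middle vertices are $X_i$ and $Y_i$ for some $i$.
\end{itemize}
In either case, call the two vertices just named the \emph{centres}, and the other four vertices of $X\cup Y$ \emph{outer}. Each centre has an outer neighbour in the other cell. Each outer vertex is avoided by two disjoint edges of the configuration, so it has the other cell as a partner.

A vertex that is not loose is therefore outer in at most eight rich pairs. Discard all such pairs, at most $24m$ in total. A vertex that is not heavy is a centre in at most eight of the remaining pairs, since each of them gives it a different loose neighbour. Discard these too, again at most $24m$ in total.

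In every surviving pair, the outer vertices are loose and both centres are heavy. Claim~2 rules out (a), so both cells belong to the same $\C_i$. Hence there are at most $\frac12\sum_i\mu_i^2m^2+48m$ rich pairs, which proves Claim~3.

\claim{4} $\mu_i=1/3+o(1)$ for each $i\in[3]$.

\medskip
Let $R_i$ be the set of vertices of $G$ in $V_i$ that are not heavy, and write $|R_i|=\rho_im$. Claim~2 gives $\rho_1+\rho_2+\rho_3\ge2$. Since $\rho_1\le1-\mu_1$, we also have $\rho_2+\rho_3\ge1+\mu_1$.

Let $i\ne j$, and let $L_i\subseteq R_i$ and $L_j\subseteq R_j$ be sets of loose vertices, of sizes $\lambda_im$ and $\lambda_jm$. A vertex that is not heavy has at most eight loose neighbours, so only $O(m)$ pairs in $(L_i\times R_j)\cup(R_i\times L_j)$ are edges of $G$. By (\ref{density}),
\begin{equation}\label{key}
\lambda_i\rho_j+\lambda_j\rho_i-\lambda_i\lambda_j\le4/9+o(1).
\end{equation}

We use (\ref{key}) twice. First let the sets $L_i$ consist of the non-heavy vertices in the cells of $\C_1$, so that $\lambda_2=\lambda_3=\mu_1$. Taking $\{i,j\}=\{2,3\}$ gives
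\[
\mu_1\le\mu_1(\rho_2+\rho_3-\mu_1)\le4/9+o(1).
\]
Next let them consist of the non-heavy vertices in the cells of $\C_1\cup\C_2$, so that $(\lambda_1,\lambda_2,\lambda_3)=(\mu_2,\mu_1,\sigma)$, where $\sigma:=\mu_1+\mu_2\le1$. Adding (\ref{key}) for $\{1,3\}$ and for $\{2,3\}$ gives
\[
\sigma(2-\sigma)\le\sigma(\rho_1+\rho_2+\rho_3-\sigma)\le8/9+o(1),
\]
and hence $\sigma\le2/3+o(1)$. Thus $\mu_3\le\mu_2\le2/3-\mu_1+o(1)$, and Claim~3 yields
\[
\tfrac13-o(1)\ \le\ \mu_1^2+2\left(\tfrac23-\mu_1\right)^2\ =\ \tfrac13-3\left(\mu_1-\tfrac13\right)\left(\tfrac59-\mu_1\right).
\]
As $5/9-\mu_1\ge1/9-o(1)$, we get $\mu_1\le1/3+o(1)$. Since $\mu_1$ is the largest of the $\mu_i$, Claim~4 now follows from Claim~3.

\medskip
Let $\C:=\C_1\cup\C_2\cup\C_3$, and let $U$ be the set of non-heavy vertices in the cells of $\C$. All vertices of $U$ are loose. By Claim~4, $|U_i|=(2/3+o(1))n$ for each $i$, and all but $o(n)$ colours lie in cells of $\C$.

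Suppose that an edge $e$ of $H[U]$ meets four different cells of $\C$. Take the three vertices of $e$, and a loose vertex from the cell containing the colour of $e$. Choose a partner for each of these four loose vertices so that eight different cells are involved; each choice has to avoid at most six cells. The partners supply eight disjoint edges of $G$, all avoiding $e$. Together with $e$, they contradict Claim~1.

So every edge of $H[U]$ has its colour outside the cells of $\C$, or has two elements in one cell. There are $o(n^4)$ such quadruples. Hence $U$ and $W:=V\setminus U$ form an extremal partition. \qed

\section{Proof of Theorem \ref{main}}

Suppose that the theorem fails for infinitely many $n$, and let the families fixed in Section~1 be counterexamples. By Observation~\ref{obs}, $H$ has no perfect matching. Let $A$ be the matching from Lemma~\ref{absorb}.

If $H-V(A)$ had a matching with at least $n-|A|-K$ edges, then its uncovered elements would split into at most $K$ quadruples. Absorbing them into $A$ would give a perfect matching of $H$. So no such matching exists, and Theorem~\ref{nonextremal} provides an extremal partition. By Theorem~\ref{extremal}, $H$ then has a perfect matching for large $n$, a contradiction. \qed

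\begin{thebibliography}{99}

\bibitem{AHJ} R. Aharoni, R. Holzman and Z. Jiang, Rainbow fractional matchings, \emph{Combinatorica}, \textbf{39} (2019), 1191--1202.

\bibitem{BH} C. Bowtell and J. Hyde, A degree sequence strengthening of the vertex degree threshold for a perfect matching in 3-uniform hypergraphs, arXiv:2008.12222.

\bibitem{DH} D.E. Daykin and R. H\"aggkvist, Degrees giving independent edges in a hypergraph, \emph{Bull. Austral. Math. Soc.}, \textbf{23} (1981), 103--109.

\bibitem{HPS} H. H\`an, Y. Person and M. Schacht, On perfect matchings in uniform hypergraphs with large minimum vertex degree, \emph{SIAM J. Discrete Math.}, \textbf{23} (2009), 732--748.

\bibitem{HLWY} J. Han, H. Lu, B. Wang and F. Yuan, Perfect matching in $k$-partite $k$-uniform hypergraphs, arXiv:2609.37290.

\bibitem{Khan} I. Khan, Perfect matchings in 3-uniform hypergraphs with large vertex degree, \emph{SIAM J. Discrete Math.}, \textbf{27} (2013), 1021--1039.

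\bibitem{KOT} D. K\"uhn, D. Osthus and A. Treglown, Matchings in 3-uniform hypergraphs, \emph{J. Combin. Theory Ser. B}, \textbf{103} (2013), 291--305.

\bibitem{LO} P. Liu and S. O, Exact local spectral thresholds for perfect matchings in 3-graphs and 3-partite 3-graphs, arXiv:2609.26832.

\bibitem{LM} A. Lo and K. Markstr\"om, Perfect matchings in 3-partite 3-uniform hypergraphs, \emph{J. Combin. Theory Ser. A}, \textbf{127} (2014), 22--57.

\bibitem{LuMa} H. Lu and X. Ma, Matching stability for 3-partite 3-uniform hypergraphs, arXiv:2410.15673.

\bibitem{LW} H. Lu and Y. Wang, Rainbow perfect matchings in 3-partite 3-uniform hypergraphs, arXiv:2408.08523.

\bibitem{LWY} H. Lu, Y. Wang and F. Yuan, Perfect matching in 4-partite 4-uniform hypergraphs, arXiv:2607.15671.

\bibitem{LYY} H. Lu, X. Yu and X. Yuan, Rainbow matchings for 3-uniform hypergraphs, \emph{J. Combin. Theory Ser. A}, \textbf{183} (2021), 105489.

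\bibitem{PS} N. Pippenger and J. Spencer, Asymptotic behavior of the chromatic index for hypergraphs, \emph{J. Combin. Theory Ser. A}, \textbf{51} (1989), 24--42.

\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, Perfect matchings in large uniform hypergraphs with large minimum collective degree, \emph{J. Combin. Theory Ser. A}, \textbf{116} (2009), 613--636.

\end{thebibliography}
\end{document}
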